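\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Huge\bf The Size of $S$ Equilibrium}\\[3mm]
{\Large\sc Optimal Bounds for Trembles of Every Size}\\[6mm]
Claude. Autonomous unpublished manuscript
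\end{center}

\begin{abstract}
\noindent We determine how much of the strategy space the choice sets of $S$ equilibrium can cover in a generic game. For any fixed number of players we find the maximum up to a subpolynomial factor, uniformly in the numbers of strategies and in the tremble parameter $\eps$. It is approached by splitting the players into independent teams. With $n$ players, $K$ strategies each, and fixed $\eps$, pairs are optimal and the maximum is $K^{\lfloor n/2\rfloor-n/\eps+o(1)}$. The bound of Goeree and Garc\'ia-Pola is of order $K^{-1/\eps}$. For two-player games, for binary games, and for small trembles we find the maximum exactly.
\end{abstract}

\section{Introduction}

\citet{Selten1991} argued that a theory which predicts a set of outcomes should be credited with the observations it captures and charged for the area it occupies. The first number comes from data. The second can be computed before any experiment is run, and a bound on it that holds for all games guarantees that the theory can be refuted.

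\citet{GGP2023} designed $S$ equilibrium with this accounting in mind. A mixed profile is among its predicted choices when each player uses every inferior strategy less than $\eps$ times as often as her most frequent one. Their Proposition 2 bounds the area of these predictions in generic games. The bound for a single choice set is sharp. But a game may have many choice sets, and the bound for their union uses the restrictions on only one player. Table \ref{tab:intro} shows how much this gives away at $\eps=1/6$, the pooled estimate from their experiment.\footnote{As in their Proposition 2, we measure subsets of the full space of mixed profiles. The areas reported for their experiment refer to symmetric profiles.}

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cc}
Format & Earlier bound & Exact maximum\\ \hline
\rule{0pt}{5mm}$3\times3$ & $1/28\approx3.6\%$ & $3/28^2\approx0.38\%$\\
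$3\times3\times3$ & $1/28\approx3.6\%$ & $9/28^3\approx0.04\%$
\end{tabular}
\end{center}
\vspace*{-4mm}
\caption{Area of the union of the $S(1/6)$ choice sets.}\label{tab:intro}
\end{table}

The factors $3$ and $9$ in the table are the largest possible numbers of strict Nash equilibria. We show that this count, times the largest area of one choice set, is always an upper bound. One might expect it to be the answer in general, but it is not. With three or more players and many strategies, trembles destroy most of the equilibria in any game that has very many of them.

Our main result, Proposition \ref{prop:main}, says how much can survive. For every fixed number of players, it gives upper and lower bounds that match up to a subpolynomial factor, for all numbers of strategies and all $\eps\in(0,1]$. For instance, an $n$-player game with $K$ strategies each can have $K^{n-1}$ strict equilibria. Yet for fixed $\eps$ its choice sets have at most the area of $K^{\lfloor n/2\rfloor+o(1)}$ full-sized ones, which is what the players achieve by coordinating in pairs.

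\subsection{Organization}

Section \ref{sec:ideas} reviews the earlier bounds and explains the role of teams. Section \ref{sec:results} states the results and Section \ref{sec:conc} concludes. Appendix \ref{app:A} contains the constructions and Appendix \ref{app:B} proves the main upper bound.

\section{Codes, Noise, and Teams}\label{sec:ideas}

Let $N=\{1,\ldots,n\}$, $n\geq2$, be the set of players, ordered so that their numbers of strategies satisfy $K=K_1\geq\cdots\geq K_n\geq2$.

\subsection{Area Bounds}

The mixed strategies of player $i$ in which a given strategy is more than $1/\eps$ times as likely as any other form a corner of her simplex. \citet{GGP2023} compute its relative measure,
\[
\mub_i(\eps)=\prod_{k=1}^{K_i-1}\frac{k\eps}{1+k\eps}.
\]
They show that, generically, each choice set has measure at most $\mub(\eps)=\prod_i\mub_i(\eps)$ and the union of the choice sets has measure at most $\min_i\mub_i(\eps)$. \citet{GL2021} gave analogous bounds for $M$ equilibrium. We know of no better bound for $S$ equilibrium.

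\subsection{Counting Strict Equilibria}

\citet{McLennan1997} proved that the maximal generic number of pure Nash equilibria is $K_2\cdots K_n$. Two strict equilibria differ in at least two coordinates, so they form an error-detecting code. The count is attained by a checksum: all players are rewarded when their strategies add to zero modulo $K_2$. For very small $\eps$, each of these equilibria carries a choice set of measure $\mub(\eps)$.

\subsection{Trembles as Noise}

A heuristic calculation shows what goes wrong for larger $\eps$. In the three-player checksum game with $K$ strategies each, an expected payoff is a sum of $K$ products of two probabilities. For the intended reply, one of these products involves both opponents' most frequent strategies. Relative to this signal, the other products have size up to $\eps^2$, and their sum fluctuates by about $\eps^2\sqrt K$. The signal is lost once $\eps$ is much larger than $K^{-1/4}$.

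The game can be repaired by dividing the strategies into groups of size $\eps^{-4}$. Players coordinate on a group and use a checksum within it, which leaves about $K\eps^{-4}$ equilibria. With more players there is a second repair: split them into teams that ignore each other. We show that these two devices are all that is needed.

The calculation above does not prove this, because a general game may combine payoffs on many scales. Its best-reply regions can then be so thin that even a faint signal changes the best reply. Appendix \ref{app:B} deals with such regions by describing them with a bounded number of statistics. It relies on a decomposition result of \citet{Kane2017}, and it adapts Nazarov's argument for the Gaussian surface area of polytopes \citep[see][Theorem 20]{KOS2008}.

\section{The Size of $S$ Equilibrium}\label{sec:results}

Let $\mu$ be the uniform probability measure on the space of mixed profiles, and let $\pi_{ik}(\sigma_{-i})$ be the expected payoff of player $i$'s strategy $k$. For a pure profile $a$ and $\eps\in(0,1]$ put
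\begin{align*}
\Delta_a(\eps)&=\{\sigma\,|\,\sigma_{ik}<\eps\sigma_{ia_i}\text{ for all $i$ and }k\neq a_i\},\\
\cE_a&=\{\sigma\,|\,\pi_{ik}(\sigma_{-i})<\pi_{ia_i}(\sigma_{-i})\text{ for all $i$ and }k\neq a_i\}.
\end{align*}
The \emph{corners} $\Delta_a(\eps)$ are disjoint and each has measure $\mub(\eps)$.

\begin{definition}
For a game $G$ let $\cU_G(\eps)=\bigcup_a(\Delta_a(\eps)\cap\cE_a)$. The \textbf{maximal area} is $\mu^*(\eps)=\sup_G\mu(\cU_G(\eps))$, where $G$ ranges over all $K_1\times\cdots\times K_n$ games.
\end{definition}

\begin{remark}{\em
In the generic games of \citet{GGP2023}, payoff ties occur on a null set. For $\eps<1$ the union of the $S(\eps)$ choice sets therefore equals $\cU_G(\eps)$ up to a null set. Since $\cU_G(\eps)$ is defined by strict inequalities, Fatou's lemma shows that its measure is lower semicontinuous in $G$. Hence $\mu^*(\eps)$ is also the supremum over any dense set of games. It is the best constant that can replace $\min_i\mub_i(\eps)$ in their Proposition 2(iii).}
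\end{remark}

\begin{proposition}\label{prop:count}
For all $\eps\in(0,1]$,
\[
\mu^*(\eps)\,\leq\,K_2\cdots K_n\,\mub(\eps).
\]
Equality holds if $n=2$, if $K_2=2$, or if $(1+(K_2-1)\eps)^{n-1}\leq2$.
\end{proposition}
This multiplies the earlier bound by $\prod_{i\geq2}K_i\mub_i(\eps)$, and each factor is less than one when $\eps<1$. It also yields Table \ref{tab:intro}.

\subsection{The Optimal Bound}

\begin{definition}
Let $\ell>0$. For a non-empty team $B\subseteq N$ with first member $f$ and last member $e$, so that $K_f\geq K_e$, put
\[
F_\ell(B)=\min\Bigl\{\prod_{j\in B\setminus\{f\}}K_j,\ \ K_e\prod_{j\in B\setminus\{e\}}\min(K_j,\ell)\Bigr\}.
\]
The \textbf{team count} $M(\ell)$ is the maximum of $\prod_BF_\ell(B)$ over all partitions of $N$ into teams.
\end{definition}
The first term is McLennan's count for the team. The second says that once one member's strategy is known, the trembles leave about $\ell=\eps^{-2}$ options per teammate.

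\begin{proposition}\label{prop:main}
For every $n\geq2$ and $\gamma>0$ there is a constant $C$ such that, for all $K=K_1\geq\cdots\geq K_n\geq2$ and all $\eps\in(0,1]$,
\[
(\log 2K)^{-C}\,M(\eps^{-2})\,\mub(\eps)\ \leq\ \mu^*(\eps)\ \leq\ CK^{\gamma}\,M(\eps^{-2})\,\mub(\eps).
\]
\end{proposition}

When $\eps$ is fixed, $M(\eps^{-2})$ is within a constant factor of $M(1)$. Now $F_1(B)$ equals $1$ for a single player and $K_e$ for any larger team. If the larger teams are ordered by their last members, the $r$-th one ends at a player $e\geq2r$. So it is best to pair player 1 with 2, player 3 with 4, and so on. Since $\mub_i(\eps)$ is of order $K_i^{-1/\eps}$, we obtain the following.

\begin{corollary}\label{cor:pairs}
For fixed $n$ and $\eps\in(0,1]$, as $K\to\infty$,
\[
\mu^*(\eps)=K^{o(1)}\,K_2K_4\cdots K_{2\lfloor n/2\rfloor}\,\mub(\eps).
\]
If all players have $K$ strategies then $\mu^*(\eps)=K^{\lfloor n/2\rfloor-n/\eps+o(1)}$.
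\end{corollary}

\begin{example}{\em
Let all players have $K$ strategies and let $\eps=K^{-\alpha}$ with $\alpha\geq0$. Proposition \ref{prop:main} gives $\mu^*(\eps)/\mub(\eps)=K^{e_n(\alpha)+o(1)}$, where
\[
e_n(\alpha)=\max_{b_1+\cdots+b_m=n}\ \sum_{r=1}^m\min\{b_r-1,\ 1+2\alpha(b_r-1)\}
\]
and the $b_r$ are positive integers. Thus $e_3(\alpha)=\min\{2,1+4\alpha\}$, as suggested in Section \ref{sec:ideas}. With four players, two pairs are optimal up to $\alpha=1/6$ and give the exponent $2$. Then a single team takes over, and the exponent $1+6\alpha$ rises until it reaches $3$. In general, the bound of Proposition \ref{prop:count} has the right exponent if and only if $\alpha\geq(n-2)/(2n-2)$.}\hfill$\blacksquare$
\end{example}

\subsection{Relation to Other Results}

The set $\cU_G(1)$ is the union of the $\cU_G(\eps)$ over $\eps<1$. \citet[Proposition 3]{GGP2023} relate this union to the equilibria of Selten's perturbed games. With $K$ strategies per player, their bound on its measure is $1/K$ for any $n$, and Proposition \ref{prop:count} gives nothing more. By Corollary \ref{cor:pairs} the maximum is $K^{-\lceil n/2\rceil+o(1)}$. So in games with many strategies, additional players sharpen the theory even when $\eps$ is left free.

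The number of players must be held fixed for this conclusion. In the opposite limit, McLennan's count has the right exponential rate for trembles of any size below one.

\begin{proposition}\label{prop:many}
Fix $K\geq2$ and $\eps\in(0,1)$. There is a $c>0$ such that for all $n\geq2$, when every player has $K$ strategies,
\[
\mu^*(\eps)\,\geq\,c\,n^{-(K-1)/2}\,K^{n-1}\,\mub(\eps).
\]
\end{proposition}

\section{Conclusions}\label{sec:conc}

\subsection{Multiplicity and Precision}

The worst-case area of $S$ equilibrium is the area of one corner times an effective number of equilibria. For small trembles this number is the classical count of strict equilibria. For trembles of fixed size and many strategies it falls to roughly what pairs of players achieve by coordinating. The team count covers the whole range between these cases.

\subsection{What Remains Open}

Proposition \ref{prop:main} leaves a gap of $K^{o(1)}$, and the constant in its upper bound is far too large to be useful for laboratory games. For those, Proposition \ref{prop:count} is the relevant bound. We do not know whether the gap can be reduced to a power of $\log K$, nor the exact value of $\mu^*(\eps)$ for $3\times3\times3$ games when $\eps$ is close to one.

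\appendix
\numberwithin{equation}{section}

\section{Proofs: Constructions}\label{app:A}

We use the identity
\begin{equation}\label{eq:ratio}
\mu(\cU_G(\eps))/\mub(\eps)=\sum_a\mu(\cE_a\,|\,\Delta_a(\eps)).
\end{equation}
Games with dominant strategies show that $\mu^*\geq\mub$.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Given $\sigma_{-1}$, the section of $\cU_G(\eps)$ has measure at most $\mub_1(\eps)$. It is empty unless each $\sigma_j$, $j\geq2$, lies in one of its $K_j$ corners. Fubini's theorem gives the bound.

For equality, label $K_2$ strategies of player 1, and all strategies of each other player, by $0,1,2,\ldots$. A \emph{codeword} is a profile of labeled strategies with sum zero modulo $K_2$. There are $K_2\cdots K_n$ codewords, and any two differ in at least two coordinates. Pay everyone $1$ at codewords and $0$ elsewhere. We check that $\Delta_a(\eps)\subseteq\cE_a$ for each codeword $a$.

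Let $\sigma\in\Delta_a(\eps)$. Then $\pi_{ia_i}\geq\prod_{j\neq i}\sigma_{ja_j}>0$, while unlabeled strategies earn nothing. If $n=2$, a labeled strategy earns the probability of its match, which is largest for $a_i$. If $K_2=2$, then $\pi_{i0}-\pi_{i1}=\prod_{j\neq i}(\sigma_{j0}-\sigma_{j1})$ has sign $(-1)^{a_i}$. In the last case, $\sum_k\pi_{ik}$ is at most the probability that all opponents use labeled strategies. So
\[
\sum_k\pi_{ik}<(1+(K_2-1)\eps)^{n-1}\prod_{j\neq i}\sigma_{ja_j}\leq2\pi_{ia_i},
\]
and $a_i$ is the unique best reply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Pay everyone $-1$ if all players choose the same strategy and $0$ otherwise. With $w_k=\prod_j\sigma_{jk}$ we have $\pi_{ik}=-w_k/\sigma_{ik}$. Hence an interior $\sigma\in\Delta_a(\eps)$ lies in $\cE_a$ whenever $w_k\geq\eps w_{k'}$ for all $k,k'$.

Condition on the union of the corners, which has measure $K^n\mub(\eps)$. The vectors $(\log\sigma_{jk}-\log\sigma_{j1})_{k\geq2}$ are then independent and identically distributed across players. They have a bounded density and finite variance, and their mean is zero by symmetry. By the local central limit theorem \citep[\S19]{BR1976}, the density of their sum divided by $\sqrt n$ converges uniformly to a Gaussian density. So for large $n$, all coordinates of the sum are at most $\frac12\log(1/\eps)$ in absolute value with probability at least $cn^{-(K-1)/2}$. Small $n$ are covered by $\mu^*\geq\mub$.
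\end{proof}

For bounded $K$, Proposition \ref{prop:main} holds because $\mu^*/\mub$ and $M(\eps^{-2})$ both lie between $1$ and $K^n$. From now on $n$ is fixed and $K$ is large. A quantity is \emph{negligible} if it is $K^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. A sum of $K^{O(1)}$ negligible errors is negligible. We write $\Lambda$ for a quantity $K^{o(1)}$ that may grow from line to line. Estimates may depend on constants fixed earlier, but they are uniform in games, polynomials, and dimensions.

Let $Q$ be a real or vector-valued polynomial of degree at most $d$ in independent Gaussians or independent random signs, with $L^2$ norm $\|Q\|$. Hypercontractivity \citep[Chapters 9 and 11]{OD2014} gives
\begin{equation}\label{eq:hyper}
\Pr(|Q|>\tau\|Q\|)\leq C_d\exp(-\tau^{2/d}/C_d).
\end{equation}
In particular $|Q|\leq\Lambda\|Q\|$ w.o.p.

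\begin{proof}[Proof of the lower bound in Proposition \ref{prop:main}]
Put $\ell=\eps^{-2}(\log K)^{-3n}$, so that $M(\ell)\geq(\log K)^{-3n^2}M(\eps^{-2})$. If payoffs depend only on teammates, the sum \eqref{eq:ratio} is a product over teams. It suffices to make it at least a constant times $F_\ell(B)$ for a single team, which we relabel as $B=\{1,\ldots,b\}$. If $b=1$, use a dominant strategy. If $\ell\leq1$, pay $1$ when all members choose the same one of the first $K_b$ strategies and $0$ otherwise. This gives $K_b$ full corners. So assume $b\geq2$ and $\ell>1$, whence $\eps\leq\frac12$.

For $u\in[0,1]$ let $m_j=K_j^{1-u}\min(K_j,\ell)^u$ and $s=K_b/m_b$. Then $m_1\geq\cdots\geq m_b\geq1$, $s\geq1$, and $sm_j\leq K_j$. Take the least $u$ for which
\begin{equation}\label{eq:noise}
m_2\cdots m_r\leq\ell^{\,r}\qquad(1\leq r\leq b-1).
\end{equation}
These inequalities hold at $u=1$. If $u=0$ then $sm_2\cdots m_b=K_2\cdots K_b$. Otherwise \eqref{eq:noise} is an equality for some $r$, and
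\[
sm_2\cdots m_b=K_b\,\ell^{\,r}m_{r+1}\cdots m_{b-1}\geq K_b\prod_{j<b}\min(K_j,\ell).
\]
In both cases $sm_2\cdots m_b\geq F_\ell(B)$. Now replace each number $v$ among $s,m_1,\ldots,m_b$ by $\max(1,\lfloor v/2\rfloor)$. This loses a constant factor, preserves \eqref{eq:noise} and the ordering, and ensures $2sm_j\leq K_j$.

Label $sm_j$ strategies of player $j$ by pairs $(g,k)$ with $1\leq g\leq s$ and $0\leq k<m_j$. Assign to each its own unlabeled partner strategy. Let $z_j(g,k)$ be the probability of $(g,k)$ minus that of its partner. Call $(k_1,\ldots,k_b)$ a codeword if its sum is zero modulo $m_1$. Unlabeled strategies earn $0$, and
\[
\pi_{i,(g,k)}=\sum_{\text{codewords with }k_i=k}\ \ \prod_{j\neq i}z_j(g,k_j).
\]
These payoffs are multilinear, so they define a game.

Condition on the corner given by a group $g^*$ and a codeword $k^*$. There are $sm_2\cdots m_b$ such corners. Put $z_j^*=z_j(g^*,k_j^*)>0$. All other $z_j(g,k)$ are at most $2\eps z_j^*$ in absolute value. Given the absolute values, their signs are independent and uniform, because swapping such a strategy with its partner preserves the corner.

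Divide player $i$'s payoffs by $\prod_{j\neq i}z_j^*$. Each becomes a polynomial in the signs, with constant term $1$ for $(g^*,k_i^*)$ and $0$ for any other strategy. Distinct codewords give distinct monomials. Consider the terms whose random factors belong to a given set of $r\leq b-1$ players. The coordinate of the first of these players is determined by the rest, so there are at most $m_2\cdots m_r\leq\ell^r$ such terms. The variance is therefore $O(\sum_{r=1}^{b-1}(4\eps^2\ell)^r)=O((\log K)^{-3n})$. By \eqref{eq:hyper}, w.o.p.\ every payoff is within $\frac13$ of its constant term. Thus each of these corners contributes $1-o(1)$ to \eqref{eq:ratio}.
\end{proof}

\section{Proofs: The Upper Bound}\label{app:B}

We represent a random point of the corner $\Delta_a$ as noise plus one spike per player, placed at $a_j$. We then reveal the spikes team by team. If a revealed strategy is clearly not a best reply to the noise and the revealed spikes, some hidden spike must account for the difference, and that spike has few possible positions. Comparisons that are too close to call are resolved by measuring a bounded number of statistics. Lemmas \ref{lem:pattern} and \ref{lem:split} find these statistics. Lemmas \ref{lem:regular} and \ref{lem:stable} show that measuring them gives almost no information about the hidden spikes.

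We use three further results on a standard Gaussian vector.
\begin{itemize}
\item[(F1)] \citep{CW2001} If $Q\neq0$ is a real polynomial of degree at most $d$, then $\Pr(|Q|\leq\eta\|Q\|)=O(d\eta^{1/d})$.
\item[(F2)] \citep{Royen2014} The probability of a finite intersection of centrally symmetric convex sets is at least the product of their probabilities.
\item[(F3)] \citep[Proposition 11]{Kane2017} Let $p$ be a real polynomial of degree $d$ with $\|p\|\leq1$, and let $\eta,c,D>0$ with $\Pr(|\nabla p|<\eta)>\eta^D$. Then there are $O(1)$ pairs of polynomials $p_l,q_l$ of degree less than $d$, with $\deg p_l+\deg q_l=d$ and $\|p_l\|\|q_l\|=O(\eta^{-c})$, such that the degree-$d$ Hermite component of $p-\sum_lp_lq_l$ has norm $O(\eta^{1-c})$. The constants depend only on $c,d,D$.
\end{itemize}

\subsection{A Gaussian Model}

Let $A_j$ be a set of at most $K_j$ strategies, and let $X=(X_1,\ldots,X_n)$ be standard Gaussian with blocks $X_j\in\R^{A_j}$. A real or vector-valued map $Q$ is \emph{multi-affine} if it is affine in each block. It is then an orthogonal sum $Q=\sum_{S\subseteq N}Q_S$, where $Q_S$ is a \emph{form of type $S$}: it is linear in each block in $S$ and independent of the others.

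Fix amplitudes $0\leq L_j\leq L$, where $1\leq L\leq K^2$. For a profile $a$ and $J\subseteq N$, let $t_J$ have entry $L_j$ at coordinate $a_j$ of block $j$ for each $j\in J$, and zeros elsewhere. Write $X^J=X+t_J$, suppressing $a$, and let $\|Q\|_J$ be the $L^2$ norm of $Q(X^J)$. Adding or removing one spike multiplies this norm by at most $1+L$, so
\begin{equation}\label{eq:crude}
\|Q\|_J\leq K^{3n}\|Q\|_I\qquad(I,J\subseteq N).
\end{equation}
Let the payoffs $\pi_{ik}$, $k\in A_i$, be arbitrary multi-affine functions of the blocks other than $i$, and define $\cE_a$ as before. We will prove that for every fixed $\gamma\in(0,\frac12)$,
\begin{equation}\label{eq:goal}
\sum_a\Pr(X^N\in\cE_a)=O\bigl(K^{12n\gamma}M(L^2)\bigr).
\end{equation}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:main}, given \eqref{eq:goal}]
If $\eps<1/K$ then $M(\eps^{-2})\geq K_2\cdots K_n$ and Proposition \ref{prop:count} suffices. Let $\eps\geq1/K$. Write each $\sigma_j$ as a normalized vector of independent standard exponentials. The conditions defining $\Delta_a$ and $\cE_a$ are homogeneous in each block, so we may omit the normalization.

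Consider one player $j$ and condition on her corner. Her top coordinate has density proportional to $e^{-T}(1-e^{-\eps T})^{K_j-1}$. The second factor is at least $1/e$ for $T\geq(\log K)/\eps$, so $T\leq2(\log K)^2/\eps$ w.o.p.

Compare this with the following model. Draw $T$ from this density and put $h=\min(1,\eps T)$. Draw the other coordinates as independent exponentials truncated to $[0,\eps T]$. Set the top coordinate to $T-h+uh$, with $u$ uniform on $[\frac14,\frac34]$. For fixed $u$, the map $T\mapsto T-h+uh$ is an increasing bijection of $(0,\infty)$, with slope at most $1$ and value in $[T-1,T]$. Hence the true conditional density is at most $e$ times the density in the model. After division by $h$, the other coordinates have density at least $1/e$ on $[0,1]$, and the top one is $L_j'+u$, where $L_j'=\max(T,1/\eps)-1$.

Let $\psi$ be the density of $u+\xi/\log K$, with $\xi$ standard normal. Then $\psi\leq2$, its mass outside $[0,1]$ is negligible, and the density of $u$ is at most $3\psi$. Up to negligible total variation, the law of each of the other coordinates is thus a mixture with weight $1/2e$ on $\psi$. Draw \emph{all} $K_j$ coordinates from this mixture, let $A_j$ be the set of those drawn from $\psi$, and add $L_j'$ at $a_j$. Doing so for every player gives a vector $x(a)$ with
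\[
\mu(\cE_a\,|\,\Delta_a(\eps))\leq(6e^2)^n\Pr\bigl(a\in\textstyle\prod_jA_j,\ x(a)\in\cE_a\bigr)+\text{negligible}.
\]
The draws do not depend on $a$. Condition on all of them except the $\xi$'s, and drop the comparisons with strategies outside the $A_j$. This is the Gaussian model with $L_j=L_j'\log K$, and w.o.p.\ we may take $L=2(\log K)^3/\eps$. Since $M(L^2)\leq\Lambda M(\eps^{-2})$ and $\gamma$ is arbitrary, \eqref{eq:ratio} and \eqref{eq:goal} give the result.
\end{proof}

\subsection{Close Comparisons}

The first lemma says that a system of inequalities has only polynomially many typical patterns of nearly binding constraints.

\begin{lemma}\label{lem:pattern}
There is a $c_n\in(0,1)$ with the following property. Fix $\gamma\in(0,\frac12)$ and $C$, and put $\delta=K^{-\gamma}$. Let $f_r$ be at most $K^2$ real multi-affine functions of norm at most $\Lambda$. Apart from a set of Gaussian measure at most $K^{-C}$, the set $\{y\,|\,f_r(y)\geq-\delta\text{ for all }r\}$ can be partitioned into classes, each of measure at least $K^{-O(1)}$, such that for $y,y'$ in the same class and all $r$,
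\[
f_r(y)\leq\delta\ \Longrightarrow\ f_r(y')\leq\delta^{c_n}.
\]
\end{lemma}

\begin{proof}
It suffices to find $K^{O(1)}$ classes, since the very small ones can then be added to the exceptional set. We use induction on the number of blocks.

\emph{One block.} Here $f_r$ is affine with gradient $g_r$. Choose $\Lambda$ so that $|g_r|\leq\Lambda$ and, w.o.p., $|\langle g_r,y\rangle|\leq\Lambda$ for all $r$. Restrict to such $y$. For a set $A$ of indices, with sums over $r\in A$, put
\[
s_A=\sum e^{-f_r/\delta},\qquad p_r=\frac{e^{-f_r/\delta}}{1+s_A},\qquad\bar g=\sum p_rg_r,\qquad\Gamma=\sum p_rg_rg_r^{\top}.
\]
The function $\delta\log(1+s_A)$ is convex with gradient $-\bar g$. So $y\mapsto y-\bar g/\Lambda$ is injective, with Jacobian matrix $\mathrm{Id}+(\Gamma-\bar g\bar g^\top)/(\Lambda\delta)$. It lowers the Gaussian density by a factor of at most $e^{3/2}$. By change of variables, the Gaussian integral of the Jacobian determinant is at most $e^{3/2}$. Removing the rank-one term multiplies the determinant by at most $1+\Lambda/\delta$. For any fixed $C'$, Markov's inequality gives
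\begin{equation}\label{eq:det}
\det\bigl(\mathrm{Id}+\Gamma/(\Lambda\delta)\bigr)\leq K^{C'+1}
\end{equation}
outside a set of measure $K^{-C'}$.

Let $D>2(C'+1)/\gamma$ be an integer. Where \eqref{eq:det} holds, some space $V$ spanned by fewer than $D$ of the $g_r$ satisfies $\sum p_r\dist(g_r,V)^2\leq\delta^{1/2}$. Otherwise the Cauchy--Binet formula would bound the determinant below by
\[
\frac{(\Lambda\delta)^{-D}}{D!}\sum_{r_1,\ldots,r_D}p_{r_1}\cdots p_{r_D}\det\bigl(\langle g_{r_l},g_{r_m}\rangle\bigr)_{l,m}\ \geq\ \frac{(\Lambda\delta)^{-D}\delta^{D/2}}{D!},
\]
since a Gram determinant is a product of squared successive distances. This contradicts \eqref{eq:det}. Remove from $A$ all $r$ with $\dist(g_r,V)\leq\delta^{1/8}$. The remaining set $A'$ has $\sum_{r\in A'}p_r\leq\delta^{1/4}$, so $s_{A'}\leq\delta^{1/4}(1+s_A)$.

Start with all indices, so that $s_A\leq eK^2$, and repeat. After $O(1/\gamma)$ rounds $s_A<1/e$, so every $r$ with $f_r(y)\leq\delta$ has been removed. In each round only $K^{O(1)}$ sets $A$ can occur, and we take $C'$ large enough for a union bound over them.

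Label $y$ by the spaces $V$ used and by its projections on them, rounded to accuracy $\delta$. W.o.p., for all possible $V$ and $r$, the projection of $y$ on $V$ has length at most $\Lambda$, and the component of $g_r$ orthogonal to $V$ has inner product at most $\Lambda\dist(g_r,V)$ in absolute value with $y$. So there are $K^{O(1)}$ labels. Points with the same label have $|f_r(y)-f_r(y')|\leq\Lambda\delta^{1/8}$ for every removed $r$. Thus $c_1=1/9$ works.

\emph{Induction step.} Put $\delta_1=\delta^{1/9}$ and $\delta_2=\delta_1^{c_{n-1}}$. W.o.p.\ the functions $f_r(\cdot,y_{-1})$ have norm at most $\Lambda$. For such $y_{-1}$, take the common refinement of the one-block partitions at the thresholds $\delta$ and $\delta_2$. Always choosing the first suitable $V$ makes these partitions jointly measurable.

Draw $m$ independent Gaussian points in block 1. A class of measure $q$ is missed by all of them with probability $(1-q)^m$, and $q(1-q)^m\leq1/m$. So we can fix $m=K^{O(1)}$ points $u$, with all $\|f_r(u,\cdot)\|\leq\Lambda$, such that outside a set of measure $K^{-C-1}$ the class of $y_1$ contains one of them. Label $y$ by the first such $u$ and by the class of $y_{-1}$ for the functions $f_r(u,\cdot)$ at threshold $\delta_1$. Here we use the induction hypothesis with exceptional measure $K^{-C-1}/m$. If $y$ and $y'$ have the same label then
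\[
f_r(y)\leq\delta\ \Rightarrow\ f_r(u,y_{-1})\leq\delta_1\ \Rightarrow\ f_r(u,y'_{-1})\leq\delta_2\ \Rightarrow\ f_r(y')\leq\delta_2^{1/9}.
\]
So $c_n=c_{n-1}/81$ works.
\end{proof}

For the rest of the proof fix
\[
\delta=K^{-\gamma},\qquad\rho=\delta^2,\qquad\theta=\delta^6,\qquad\kappa=\delta^{c_n/(n+1)}.
\]
The \emph{weight} of a component $Q_S$ is $\kappa^{-|S|}\|Q_S\|$.

\begin{lemma}\label{lem:split}
Let $Q\neq0$ be a vector-valued multi-affine map, and let $Q_S$ be a component of largest weight. Suppose that $\Pr(|Q(\sqrt vX)|\leq\kappa^{n+1}\|Q\|)\geq K^{-C}$ for some $v\in[\frac12,1]$. Then $S\neq\emptyset$ and
\[
Q_S=\sum_{l=1}^DU_lV_l+E,\qquad\|U_l\|=1,\quad\|V_l\|\leq\kappa^{-1/3}\|Q_S\|,\quad\|E\|\leq\kappa^{1/2}\|Q_S\|.
\]
Here $U_l$ is a real form of non-empty type $S_l\subseteq S$, $V_l$ is a vector-valued form of type $S\setminus S_l$, and $D$ is bounded in terms of $C,n,\gamma$.
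\end{lemma}

\begin{proof}
Normalize $\|Q_S\|=1$. Then $\|Q\|\leq2^n\kappa^{-n}$, and $\|Q_T\|\leq\kappa$ for $T\supsetneq S$. Take two independent copies of each block in $S$. By $|S|$ applications of Cauchy--Schwarz, with probability at least $K^{-2^nC}$ we have $|Q|\leq2^n\kappa$ at all $2^{|S|}$ resulting points. The alternating sum of these values is $Q_S$ evaluated at the differences of the copies, plus terms from $T\supsetneq S$ that are w.o.p.\ at most $\Lambda\kappa$. So the event $\Omega=\{|Q_S(X)|\leq\kappa^{0.9}\}$ has probability $q\geq K^{-O(1)}$. In particular $S\neq\emptyset$.

Put $p(x,z)=\langle z,Q_S(x)\rangle$, where $z$ is a new Gaussian block. For $j\in S$ write $Q_S(x)=\Gamma_jx_j$, where the matrix $\Gamma_j$ depends on the other blocks. On a subset of $\Omega$ of probability at least $q/2$, the section of $\Omega$ in each block $j\in S$ has probability at least $q/2n$. Fix $x$ in this subset. A matrix and its transpose have the same non-zero singular values, so $\{z\,|\,|\Gamma_j^\top z|\leq\kappa^{0.9}\}$ has the same probability as the section in block $j$. Since $\nabla_zp=Q_S$ and $\nabla_jp=\Gamma_j^\top z$, (F2) gives
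\[
\Pr(|\nabla p|<\kappa^{0.8})\geq(q/2)(q/2n)^n.
\]

Apply (F3) with $\eta=\kappa^{0.8}$ and $c=1/4$, and project orthogonally on the forms that are linear in $z$ and in each block of $S$. A product $p_lq_l$ projects to a sum of at most $2^{n+1}$ products of forms on complementary non-empty sets of blocks. These forms come from the top-degree parts of $p_l$ and $q_l$, so their norms are at most $\|p_l\|$ and $\|q_l\|$. In each non-zero product, take as $U$ the normalized factor that does not contain $z$. The other factor has norm $O(\kappa^{-0.2})$ and the error has norm $O(\kappa^{0.6})$.
\end{proof}

\subsection{Statistics That Ignore the Spikes}

Call a real form of norm one \emph{$D$-split} if it is within $\kappa^{1/2}$ of a sum of at most $D$ products $UV$, where the types of $U$ and $V$ partition its type into two non-empty sets and $\|U\|\|V\|\leq K$. The next lemma is a regularization in the manner of \citet{GT2009} and \citet{Kane2017}.

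\begin{lemma}\label{lem:regular}
Fix $m$, $C$, and a non-decreasing function $\Phi$. Given at most $m$ real forms of non-empty types and norm at most one, there are linear spaces $\cW_S$ of forms of type $S\neq\emptyset$, of total dimension $m'=O(1)$, such that:
\begin{itemize}
\item[(i)] each given form is within $K^{-C}$ of a form of the same type that is a sum of products of members of these spaces on disjoint blocks;
\item[(ii)] no $\cW_S$ contains a $\Phi(m')$-split form.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the size of a family of allowed types that is closed under taking non-empty subsets. The empty family is trivial. Let $S$ be a maximal allowed type, and let the linear map $\Psi$ send the coordinate vectors to the given forms of type $S$. Integers $D_1,D_2,\ldots$ will be chosen below.

At step $s$, delete the singular values of $\Psi$ below $K^{-C-1}$ and let $\cW_S$ be the range of $\Psi$. Stop if it contains no $D_s$-split form. Otherwise take one, $w=\sum UV+E$, and set aside the normalized factors $U$ and $V$. Compose $\Psi$ with the linear map on $\cW_S$ that fixes the orthogonal complement of $w$ and sends $w$ to $E$.

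This map has norm at most $2$ and multiplies volumes by at most $\kappa^{1/2}$. While the rank of $\Psi$ is unchanged, the product of its non-zero singular values therefore falls by a factor $\kappa^{1/2}$ per step, yet remains at least $K^{-(C+1)m}$. The rank never rises. So the number of steps has a bound that does not depend on $K$ or on the $D_s$.

Suppose we stop at step $s$. Up to an error $O(K^{-C-1})$, each given form of type $S$ is a member of $\cW_S$ plus a combination, with coefficients $O(K)$, of products of the factors set aside. Apply the induction hypothesis to these factors and the other given forms, with $C+2$ and $\Phi(m+\cdot)$ in place of $C$ and $\Phi$. This gives (i). It also gives a bound $m_s$ on the total dimension of the other spaces that involves only $D_1,\ldots,D_{s-1}$ and the fixed data. Defining $D_s=\Phi(m+m_s)$ recursively gives (ii).
\end{proof}

Write $X=Y+\rho Z$, where $Y$ and $Z$ are independent centered Gaussian vectors and $Z$ is standard. Suppose that $a_I$ is known for some $I\subseteq N$. In what follows, norms and components refer to the expansion about $t_I$. For a multi-affine map $T$, let $\partial_{a_S}T$ be the mixed derivative in the coordinates $a_j$, $j\in S$. A profile $a$ extending $a_I$ \emph{passes the test $T$} if
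\[
L^{|S|}\|\partial_{a_S}T\|\leq\theta\|T\|\qquad\text{for all non-empty }S\subseteq N\setminus I.
\]
Since $\sum_{a_S}\|\partial_{a_S}T\|^2\leq\|T\|^2$, at most $\theta^{-2}L^{2|S|}$ values of $a_S$ violate the inequality for a given $S$. If $a$ passes, Taylor's formula gives
\begin{equation}\label{eq:pass}
\|T(\cdot+t_{J\setminus I})-T\|\leq2^n\theta\|T\|\qquad(J\supseteq I).
\end{equation}

A \emph{query} is a real multi-affine function of norm $K^{O(1)}$ whose variance at every translate of $X$ is at least one. The \emph{cells} of a list $R$ of queries are the sets on which all their integer parts are constant.

\begin{lemma}\label{lem:stable}
Given $a_I$ and a list $R$ of $O(1)$ queries, there is a test with the following property. If $a$ passes it, $J\supseteq I$, $j\notin J$, $H$ is a cell, and the event $\cD$ is determined by $(Y,Z_{-j})$, then
\begin{equation}\label{eq:stable}
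\Pr(\cD,\ X^{J\cup\{j\}}\in H)\leq2\Pr(\cD,\ X^J\in H)+\text{\em negligible}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to obtain the error $K^{-C}$ for each fixed $C$, since we can then let $C$ grow slowly with $K$. Put $\eta=K^{-n(C+1)}$. Apply Lemma \ref{lem:regular} to the normalized non-constant components of the queries, with $\Phi$ specified below. Let $W$ list orthonormal bases of the resulting spaces; this is our test. With high enough precision in Lemma \ref{lem:regular}, \eqref{eq:crude} gives a polynomial map $g$ such that, w.o.p., $|R-g(W)|\leq\eta$ at both $X^J$ and $X^{J\cup\{j\}}$.

Let $W^j$ consist of the basis forms that involve block $j$, and let $w$ be a combination of them with norm one. Then $\nabla_jw$ has norm one, and its components are those of $w$, read as vector-valued forms. Suppose that
\[
\Pr(|\nabla_jw(X^I)|\leq\kappa^{n+1})\geq K^{-C-3m'-1}.
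\]
By Lemma \ref{lem:split}, a normalized component of $w$ is then $D$-split, with $D$ bounded in terms of $m'$ and the fixed constants. Taking $\Phi(m')$ at least this large rules this out. Now take a union bound over a $K^{-2}$-net of at most $K^{3m'}$ such $w$, and use $|\nabla_jW^j(X^I)|\leq\Lambda$ w.o.p. Outside an event of probability $2K^{-C-1}$, the matrix $\nabla_jW^j(X^I)$ has full row rank and least singular value at least $\kappa^{n+1}/2$.

Let $a$ pass the test. Taking $\nabla_j$ does not increase norms, so \eqref{eq:pass} also controls the change in this matrix. Outside an event of probability $3K^{-C-1}$, we find that $\nabla_jW^j(X^J)$ has full row rank and least singular value at least $\rho$, and that $|W(X^{J\cup\{j\}})-W(X^J)|\leq\Lambda\theta$. Both conditions depend only on $X_{-j}$. Condition on $(Y,Z_{-j})$ and suppose they hold. Since $W$ is affine in block $j$, the spike of player $j$ has the same effect on $W$ as a fixed shift of $Z_j$ of length at most $\Lambda\theta/\rho^2=\Lambda\rho$. (If $W^j$ is empty the shift is zero.) Such a shift at most doubles the Gaussian density, outside a negligible set. So for every Borel set $\Omega$,
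\[
\Pr(\cD,\ W(X^{J\cup\{j\}})\in\Omega)\leq2\Pr(\cD,\ W(X^J)\in\Omega)+4K^{-C-1}.
\]

The cell $H$ is the preimage under $R$ of a unit cube. Let $\Omega$ consist of the points that $g$ maps into this cube at distance more than $\eta$ from its boundary. W.o.p., $W(X^J)\in\Omega$ implies $X^J\in H$. By (F1), $X^{J\cup\{j\}}\in H$ implies $W(X^{J\cup\{j\}})\in\Omega$ outside an event of probability $O(\eta^{1/n})=O(K^{-C-1})$. This proves the claim.
\end{proof}

\subsection{Counting by Teams}

\begin{proof}[Proof of \eqref{eq:goal}]
Put $C_0=n(n+5)$, $C_1=C_0+3n+2$, and $C_2=C_1+3n+6$. A \emph{run} is a triple $(a,Y,Z)$. We measure sets of runs by summing probabilities over $a$. Call a run \emph{successful} if every difference $P=\pi_{ia_i}-\pi_{ik}$, $k\neq a_i$, satisfies $P(X^N)>K^{-C_0}\|P\|_I$ for all $I$. By (F1) and \eqref{eq:crude}, the unsuccessful runs with $X^N\in\cE_a$ have total measure $O(K^{n+1}K^{-n-2})$. So it suffices to bound the measure of the successful runs.

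\medskip
\emph{Step 1: a decision tree.} We sort the runs in a tree. A node $\nu$ specifies a revealed part $a_I$, a non-empty set $\cA$ of profiles extending it, a set $\cY$, and a cell $H$ of the queries recorded so far. The runs that reach it are those with $a\in\cA$, $Y\in\cY$, and $X^N\in H$. Its \emph{mass} is
\[
v(\nu)=\Pr(Y\in\cY,\ X^I\in H).
\]
The root has $I=\emptyset$, no restrictions, and mass one. When $I=N$, the mass of a node equals the measure of the runs that reach it. We use three moves.
\begin{itemize}
\item[--] A \emph{look} partitions $\cY$.
\item[--] A \emph{test} sends the passing profiles to one child. For a failing profile, take the first violated set $S$. If it contains a player with $K_j<L^2$, reveal $a_j$ for the first such player. Otherwise reveal $a_S$. Failing profiles are grouped into children by what is revealed.
\item[--] To \emph{ask} new queries, apply the test of Lemma \ref{lem:stable} for the old and new queries together. On the passing branch only, record the new queries and split $H$ into cells.
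\end{itemize}
By construction, \eqref{eq:stable} holds at every node for its cell $H$ and all $a\in\cA$. So revealing strategies multiplies the mass by at most $2^n$, up to a negligible error. The number of children of a test that reveal a given set $S$ of players is at most
\begin{equation}\label{eq:children}
\prod_{j\in S}\theta^{-2}\min(K_j,L^2).
\end{equation}

The tree is built in \emph{stages}. A stage starts at a node with $I=I_0\neq N$ by revealing the strategy of the last player $e\notin I_0$. It then performs the check described next for the team $B=I\setminus I_0$. Whenever a test reveals something, the check starts afresh for the enlarged team, keeping the current $\cA$, $\cY$, and $H$. The stage ends when a check is completed. Another stage follows unless $I=N$.

\medskip
\emph{Step 2: the check.} List the differences $\pi_{ja_j}-\pi_{jk}$, for $j\in B$ and $k\neq a_j$, as $P_r$, scaled to have norm one about $t_I$. If one of them vanishes identically, drop the node. Start with $Q_r=P_r$ and with every index $r$ \emph{open}. Repeat the following round.
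\begin{itemize}
\item[(a)] If an open $Q_r$ has norm less than $K^{-C_1}$, drop the node.
\item[(b)] Look at $Y$. If $Q_r(Y+t_I)<-\delta\|Q_r\|$ for some open $r$, branch on the first such $r$, apply the test $Q_r$, and drop the passing child. Otherwise branch on the class of $Y$ given by Lemma \ref{lem:pattern} for the open functions $Q_r(\cdot+t_I)/\|Q_r\|$, with $Y$ rescaled to unit variance. Drop the exceptional set. \emph{Close} each $r$ for which $Q_r(Y+t_I)>\delta\|Q_r\|$ throughout the class. If no index remains open, the check is completed.
\item[(c)] Let $Q$ be the vector of the $Q_r$ that are still open. Throughout the class, $|Q(Y+t_I)|\leq\delta^{c_n}\|Q\|=\kappa^{n+1}\|Q\|$. So Lemma \ref{lem:split} decomposes a heaviest component as $Q_S=\sum U_lV_l+E$. Apply the test $U=(U_l)$, and then ask the queries $K^{C_2}U_l$. On each new cell, $U_l$ is within $K^{-C_2}$ of a constant $u_l$. Drop the cells with some $|u_l|>\kappa^{-1/10}$. On the others, replace $Q_S$ by $\sum u_lV_l+E$.
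\end{itemize}
The $K^{C_2}U_l$ are queries, because translation does not change their top components. By \eqref{eq:crude} they remain queries when $I$ grows.

\medskip
\emph{Step 3: the tree has bounded depth and polynomial size.} Let $w$ be the largest weight of a component of the open vector $Q$. In (c), each $u_lV_l$ has a smaller type than $Q_S$ and weight at most $\kappa^{1-1/10-1/3}w$. So (c) lowers the weight of the chosen component to at most $\kappa^{1/2}w$ and adds at most $\kappa^{1/2}w$ to any other. Closing indices can only lower weights. Within $2^n+1$ rounds some type is chosen twice, and by then $w$ has been multiplied by $O(\kappa^{1/2})$. Initially $w\leq K^2$, and (a) ends the check if $w<2^{-n}K^{-C_1}$. A path contains at most $n$ checks, so the depth is bounded in terms of $n$ and $\gamma$ alone.

In particular, the bound on the depth does not depend on the exponents $C$ used in Lemma \ref{lem:pattern}. We can therefore choose them level by level. If there are at most $K^{C'}$ retained nodes at some depth, we use $C=C'+n+1$ there. Each such node has $K^{O(1)}$ retained children. So the tree has $K^{O(1)}$ retained nodes, each with $O(1)$ queries. The runs lost to exceptional sets have total measure $O(1/K)$.

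\medskip
\emph{Step 4: the check is sound.} In (c) we have $\|V_l\|\leq K^3$. By \eqref{eq:crude}, $|V_l(X^J)|\leq K^{3n+4}$ w.o.p.\ for any $J$. Hence at every node of a check, for all $a\in\cA$ and $J\in\{I,N\}$, w.o.p.
\begin{equation}\label{eq:approx}
X^J\in H\ \Longrightarrow\ |Q_r(X^J)-P_r(X^J)|\leq K^{-C_1-1}\text{ for all }r.
\end{equation}
Also $Q_r(X^I)-Q_r(Y+t_I)$ has $L^2$ norm at most $\sqrt n\rho\|Q_r\|$, so w.o.p.
\begin{equation}\label{eq:look}
|Q_r(X^I)-Q_r(Y+t_I)|\leq\Lambda\rho\|Q_r\|.
\end{equation}

A successful run has $P_r(X^N)>K^{-C_0}$. At a node dropped in (a), $|Q_r(X^N)|\leq K^{3n+1-C_1}=K^{-C_0-1}$ w.o.p. At a passing child dropped in (b), \eqref{eq:pass} and \eqref{eq:look} give $Q_r(X^N)<0$ for all but a negligible set of its runs. In both cases \eqref{eq:approx} shows that the successful runs lost are negligible. The runs dropped in (c) are negligible too, since $|U(X^N)|\leq\Lambda$ w.o.p.\ when $a$ passes the test $U$. So the successful runs have measure at most $o(1)$ plus the total mass of the nodes that end a stage with $I=N$.

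At a node that ends a stage, every index $r$ has been closed, and $\|Q_r\|\geq K^{-C_1}$. By \eqref{eq:approx} and \eqref{eq:look}, w.o.p.
\begin{equation}\label{eq:cert}
Y\in\cY,\ X^I\in H\ \Longrightarrow\ a_j\text{ is the unique best reply at $X^I$ for each }j\in B.
\end{equation}

\medskip
\emph{Step 5: two bounds for a stage.} Let a stage start at $\nu_0$, with data $I_0,\cY_0,H_0$. Let $v_B$ be the total mass of the nodes at which it ends with team $B$, and put $I=I_0\cup B$. We omit negligible errors. The player $e$ revealed first is the last member of $B$, and she has at most $K_e$ strategies. Splitting $\cY$ or $H$ does not increase total mass. The depth is bounded, so there are $O(1)$ ways to specify when the other members of $B$ are revealed. By \eqref{eq:children},
\begin{equation}\label{eq:first}
v_B\leq O(1)\,v(\nu_0)\,K_e\prod_{j\in B\setminus\{e\}}\theta^{-2}\min(K_j,L^2).
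\end{equation}

For the second bound, let $f$ be the first member of $B$ and put $J=I\setminus\{f\}$. Fix a value of $a_B$ that occurs at an end node. Given $(Y,Z)$, each move has $O(1)$ children consistent with $a_B$, $Y$, and $X^I$. So the events $\{Y\in\cY,\ X^I\in H\}$ of the end nodes with this $a_B$ overlap at most $O(1)$ times. Put
\[
\cD(a_B)=\{Y\in\cY_0,\ a_f\text{ is the unique best reply at }X^J\}.
\]
Player $f$'s payoffs do not depend on block $f$. So this event is determined by $(Y,Z_{-f})$, and it is unchanged if $X^J$ is replaced by $X^I$. By \eqref{eq:cert}, and then \eqref{eq:stable} at $\nu_0$, these end nodes have total mass at most
\[
O(1)\Pr(\cD(a_B),\ X^I\in H_0)\leq O(1)\Pr(\cD(a_B),\ X^J\in H_0).
\]
For fixed $a_{B\setminus\{f\}}$, the events $\cD(a_B)$ are disjoint as $a_f$ varies. The sum over $a_f$ is thus at most $O(1)\Pr(Y\in\cY_0,\ X^J\in H_0)$, which is $O(1)v(\nu_0)$ by \eqref{eq:stable} again. Summing over $a_{B\setminus\{f\}}$ gives
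\begin{equation}\label{eq:second}
v_B\leq O(1)\,v(\nu_0)\prod_{j\in B\setminus\{f\}}K_j.
\end{equation}

Together, \eqref{eq:first} and \eqref{eq:second} give $v_B\leq O(1)\,\theta^{-2|B|}F_{L^2}(B)\,v(\nu_0)$. The teams of the successive stages form an ordered partition of $N$, and there are $O(1)$ such partitions. The final nodes therefore have total mass $O(\theta^{-2n}M(L^2))$. Since $\theta^{-2n}=K^{12n\gamma}$ and $M(L^2)\geq1$, this proves \eqref{eq:goal} and completes the proof of Proposition \ref{prop:main}.
\end{proof}

\end{document}
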